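\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\eop}{\hfill$\Box$\par\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}

\begin{document}

\title{\bf On the primes in the denominators of vector-valued modular forms of arbitrary dimension}
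\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\rho$ be a $d$-dimensional irreducible representation of $SL(2,\Z)$ for which $\rho(T)$ has finite order $N$. We give explicit integers $N_d=12,120,1680,5040,\ldots$ such that every nonzero vector-valued modular form for $\rho$ with algebraic Fourier coefficients has exponentially growing denominators at \emph{each} prime dividing $N/(N,N_d)$. The integer $N_d$ is optimal among representations of dimension at most $d$. The case $d=2$ is due to Mason. The main Theorem is more general: it concerns a single component, and makes no assumption on $\rho$.
\end{abstract}

\section{Introduction}

Put $\Gamma=SL(2,\Z)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $q=e^{2\pi i\tau}$. Let $G\subseteq\Gamma$ be a subgroup containing $\Gamma(L)$, and let
\[
\rho:G\rightarrow GL(d,\C)
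\]
be any representation. The case to keep in mind is $G=\Gamma$, $L=1$. By a vector-valued modular form of weight $k\in\Z$ for $\rho$ we mean a column $F=(f_1,\ldots,f_d)^t$ of holomorphic functions on the upper half-plane $\mathfrak{H}$ such that

\smallskip
\noindent
(i) $F|_k\gamma=\rho(\gamma)F$ for $\gamma\in G$,\\
(ii) for each $\gamma\in\Gamma$, $F|_k\gamma$ grows at most exponentially as $\mathrm{Im}\,\tau\to\infty$ in a vertical strip.

\smallskip
\noindent
We study components of $F$ which have an expansion
\begin{equation}\label{qexp}
f(\tau)=q^m\sum_{n\geq0}a_nq^{n/L}\qquad(m\in\C),
\end{equation}
and we call $m$ an \emph{exponent} of $f$. If $\rho(T^L)$ is diagonal, all components are of this kind.

\medskip
Mason \cite{M} treated holomorphic forms with rational coefficients when $G=\Gamma$, $d=2$, $\rho$ is irreducible and $\rho(T)$ is diagonal of finite order $N$. Let $M$ be the order of $\rho(T)$ in $PGL(2,\C)$ and $Q=M/(M,60)$. His main theorem says that every nonzero $F$ has unbounded denominators if $Q>1$, in particular if $N\nmid120$. His proof gives more, namely that \emph{each prime dividing $Q$} occurs to unbounded powers (\cite{M}, Proposition 4.3). The two exponents satisfy $6(m_1+m_2)\in\Z$, so $Q$ is just the denominator of $120m_i$.

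\medskip
Later work has gone in two directions. The first asks whether the denominators are unbounded at all. Franc and Mason \cite{FM1} completed the case $d=2$. Calegari, Dimitrov and Tang (\cite{CDT}, Theorem 7.3.3) then proved, for every $d$ and semisimple $\rho(T)$, that a component with integer coefficients is a modular form on a congruence subgroup. Guo \cite{G} has made their argument quantitative for forms on noncongruence subgroups of finite index. These two general results involve all primes at once, and do not say which prime is responsible.

The second direction asks for the primes themselves, and the results on it that we know are for small $d$ or special families. For $d=2$, Franc, Gannon and Mason \cite{FGM} give a hypergeometric criterion that applies to all but finitely many primes. For irreducible $\rho$ of dimension $3$, Marks \cite{Ma} obtained the analogue of Mason's theorem with $2^8\cdot3^4\cdot5^2\cdot7^2$ in place of $120$; see also \cite{FM2}. The present paper proves Mason's prime-by-prime statement in every dimension, with the best possible constant.

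\medskip
For prime powers $p^j>1$ define
\begin{eqnarray*}
&&\delta(p)=\tfrac12(p-1),\qquad \delta(p^j)=\tfrac12(p^j-p^{j-2})\qquad(p\ \mbox{odd},\ j\geq2),\\
&&\delta(2)=\delta(4)=1,\qquad\delta(8)=2,\qquad\delta(2^j)=3\cdot2^{j-4}\qquad(j\geq4).
\end{eqnarray*}
Let $N_d$ be the least common multiple of the $p^j$ with $\delta(p^j)\leq d$. The primes dividing $N_d$ are those $\leq2d+1$, and the first values are
\[
\begin{array}{c|cccccc}
d&1&2&3&4&5&6\\ \hline
N_d&12&120&1680&5040&55440&1441440
\end{array}
\]

We do not need to assume that $m$ or the $a_n$ are rational. Given a prime $p$, identify $\C$ with $\Qb$ by any field isomorphism. Throughout, $|\cdot|$ denotes the resulting \emph{$p$-adic} absolute value, with $|p|=1/p$. For $f$ as in (\ref{qexp}) set
\[
\lambda_p(f)=\limsup_{n\to\infty}|a_n|^{1/n}.
\]
For rational $a_n$, the inequality $\lambda_p(f)>1$ says that the power of $p$ in the denominator of $a_n$ grows exponentially along a subsequence. For algebraic $a_n$, every prime above $p$ arises from some choice of the isomorphism. Here is our main result.

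\begin{thm}\label{thm1}
Let $f$ be a nonzero component, with expansion (\ref{qexp}), of a vector-valued modular form of dimension at most $d$. Let $p\nmid L$.

\smallskip
\noindent
(a) If $N_dm\notin\Z_p$, then $\lambda_p(f)>1$.

\smallskip
\noindent
(b) If $|N_dm|>1$, then $\lambda_p(f)\geq|N_dm|^c$, where $c>0$ depends only on $d$ and $L$.

\smallskip
\noindent
(c) The integer $N_d$ is optimal. For each prime power $p^j$ dividing $N_d$, some holomorphic vector-valued modular form on $\Gamma$ of dimension at most $d$ has a nonzero component whose exponent has denominator $p^j$ and for which $|a_n|$ is bounded.
\end{thm}

Suppose that $G=\Gamma$, that $\rho$ is irreducible, and that $\rho(T)$ is diagonal of order $N$. No component of a nonzero $F$ vanishes, so (a) applies to some component at every prime dividing $N/(N,N_d)$. For $d=2$ this is Mason's theorem, and for $d=3$ it replaces the constant of Marks by $1680$. Theorem \ref{thm1} also covers reducible $\rho$, non-semisimple $\rho(T)$ and irrational exponents.

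\medskip
At primes where $N_dm$ is integral there is a further obstruction, which involves all of the exponents together.

\begin{thm}\label{thm2}
Suppose that the components of $F$ are linearly independent and have expansions (\ref{qexp}) with exponents $m_1,\ldots,m_d$. Let $p\nmid L$, and assume that $\lambda_p(f_i)\leq1$ for all $i$. Then each $m_i$ lies in $\Q_p$, and the multiset of classes of $m_1,\ldots,m_d$ in $\Q_p/\Z_p$ is invariant under multiplication by $a^2$ for all $a\in\Z_p^\times$.
\end{thm}

For congruence representations this is the Galois symmetry familiar from conformal field theory (cf.\ \cite{DLN}). However, integrality at one prime does not force $\rho$ to be a congruence representation, even when that prime divides the level. This is shown by the following converse to Mason's Proposition 4.3, since his representations have infinite image when $M>5$.

\begin{thm}\label{thm3}
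In Mason's setting, let $p$ divide $M$ but not $Q$. Then the power of $p$ in the denominators is bounded for every holomorphic vector-valued modular form for $\rho$ with rational coefficients.
\end{thm}

As in \cite{M}, we view vector-valued modular forms as a module over a ring of modular differential operators. In place of a recursion for the coefficients we use a count of dimensions. If $|m|$ is large, the modular derivative divided by $m$ raises the weight by $2$ but hardly changes $f$ $p$-adically. Differential operators can therefore imitate multiplication by sums of modular forms of different weights, and more generally by the \emph{divided congruences} of Katz \cite{K2}. Modulo $p$ these are functions on an Igusa curve, where they can be counted. The degree of the curve contributes the number of squares in $(\Z/p^j\Z)^\times$. When $j\geq2$ ($j\geq3$ if $p=2$), poles at the supersingular points contribute a further factor $1+1/p$. The product, rounded up, is $\delta(p^j)$. If it exceeds $d$, then an $f$ with $\lambda_p(f)\leq1$ would generate more vector-valued modular forms than there are.

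\medskip
Section 2 collects what we need about differential operators and the Igusa tower. The count of divided congruences is made in Section 3. We prove Theorem \ref{thm1} in Section 4 and Theorems \ref{thm2} and \ref{thm3} in Section 5. Section 6 records some consequences and what remains open.

\section{Background}

Fix $p\nmid L$. In proving Theorem \ref{thm1}(a), (b) and Theorem \ref{thm2} we replace $L$ by $\mathrm{lcm}(L,3)$ if $p=2$, and by $\mathrm{lcm}(L,4)$ if $p$ is odd, and we take $G=\Gamma(L)$. This replaces $\lambda_p(f)$ by a root of itself of order at most $4$, so nothing is lost. Write
\[
x=q^{1/L},\qquad \theta=q\frac{d}{dq}.
\]

Let $X$ be the compactified moduli scheme over $\Z_p$ of elliptic curves $E$ with a symplectic isomorphism $\mu_L\times\Z/L\Z\cong E[L]$. It is smooth and proper with geometrically connected fibres. Let $\omega$ be its Hodge bundle and $\ell=\deg\omega>0$. By the $q$-expansion principle, $\cM_w(\Z_p)=H^0(X,\omega^w)$ consists of the forms of weight $w$ with expansion in $\Z_p[[x]]$. It spans the space $\cM_w$ of all holomorphic modular forms of weight $w$ on $\Gamma(L)$. References are \cite{K1}, Chapter 1 and \cite{K3}, Chapter II.

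\medskip
Put $\varepsilon=\eta(3\tau)^3/\eta(\tau)$ if $p=2$ and $\varepsilon=\eta(2\tau)^4/\eta(\tau)^2$ if $p$ is odd. These are classical forms of weight $1$ on $\Gamma(3)$ and $\Gamma(4)$ respectively, with no zeros in $\mathfrak{H}$. In weight $k$ we use the derivative
\[
D=\varepsilon^k\circ\theta\circ\varepsilon^{-k}=\theta-k\,\frac{\theta\varepsilon}{\varepsilon}.
\]
It intertwines the actions of $\Gamma(L)$ in weights $k$ and $k+2$, and maps $\cM_k$ to $\cM_{k+2}$. We prefer it to the usual derivative because $\theta\varepsilon/\varepsilon\in\Z_p[[x]]$, even for $p=2,3$. Let $\cR_w(k)$ be the space of operators $\sum_i\varphi_iD^i$, $\varphi_i\in\cM_{w-2i}$, acting on weight $k$. Then $\cR_{w'}(k+w)\cR_w(k)\subseteq\cR_{w+w'}(k)$.

\begin{lemma}\label{module}
Suppose that $F$ has weight $k$ and that its $d$ components are linearly independent. There are spaces $\cH_l$ $(l\in\Z)$ of vector-valued modular forms of weight $l$ for $\rho$, with $F\in\cH_k$ and $\cR_w(l)\cH_l\subseteq\cH_{l+w}$, such that the following hold.

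\smallskip
\noindent
(a) There is a least $k_0$ with $\cH_{k_0}\neq0$, and $\dim\cH_{k_0+w}\leq d\ell(w+1)$ for $w\geq0$.

\smallskip
\noindent
(b) If $H\in\cH_l$, then $\varphi H=\Lambda F$ for some nonzero modular form $\varphi$ and some $\Lambda$ in some $\cR_w(k)$.

\smallskip
\noindent
(c) $PF=0$ for an operator $P$ of order exactly $d$ in some $\cR_w(k)$.
\end{lemma}
\pf For each cusp $\gamma\infty$ choose a matrix $B$ with $\rho(\gamma T^L\gamma^{-1})=e^{2\pi iLB}$. If $H$ has weight $l$, then $q^{-B}H|_l\gamma$ is a vector of Laurent series in $x$. Let $\cH_l$ consist of the $H$ for which these are power series at every cusp. After subtracting a large integer from each $B$ we have $F\in\cH_k$. The identity $q^{-B}\circ\theta\circ q^B=\theta+B$ shows that $D\cH_l\subseteq\cH_{l+2}$.

By construction $\cH_l=H^0(X(\C),\cV\otimes\omega^l)$, where $\cV$ is a vector bundle of rank $d$ extending the flat bundle of $\rho$ (Deligne's extension \cite{D}). Hence $\cH_l=0$ for $l\ll0$. Multiplication by $\varepsilon$ embeds $\cV\otimes\omega^{l-1}$ in $\cV\otimes\omega^l$ with cokernel of length $d\ell$. Thus $\dim\cH_l\leq\dim\cH_{l-1}+d\ell$, which gives (a).

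The determinant of $(F,DF,\ldots,D^{d-1}F)$ is the Wronskian of the components, so it is nonzero. By Cramer's rule $H=\sum_{i<d}\psi_iD^iF$, where the $\psi_i$ are meromorphic sections of powers of $\omega$, hence quotients of modular forms. Clearing denominators gives (b), and the case $H=D^dF$ gives (c). \eop

Next we introduce some norms which are standard in the theory of $p$-adic differential equations (cf.\ \cite{DR}). For $0<r\leq1$, consider the ring of series $g=\sum c_nx^n\in\Qb[[x]]$ for which
\[
|g|_r=\sup_n|c_n|r^n
\]
is finite. This norm is multiplicative, so it extends to the field of fractions $\cK_r$. If $g\in\cK_1$, then $|g|_r\to|g|_1$ as $r\to1$. If $f$ is as in (\ref{qexp}) and $r\lambda_p(f)<1$, then $f\in q^m\cK_r$. We have
\begin{equation}\label{binom}
\left|\binom{\theta}{i}g\right|_r\leq|g|_r\qquad(g\in\cK_r,\ i\geq0).
\end{equation}
For power series this holds because $\binom{n/L}{i}\in\Z_p$. It passes to quotients because $g\mapsto\sum_i\big(\binom{\theta}{i}g\big)Y^i$ is a ring homomorphism, and the series in $Y$ with constant term $1$ and coefficients of norm at most $1$ form a group.

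\medskip
Let $\Lambda=\sum c_i\theta^i\in\cK_r[\theta]$ be a differential operator and $s\in\Qb$. Put $\Lambda(s)=\sum c_is^i$, so that $\Lambda q^s=\Lambda(s)q^s$. Give $q^s\cK_r$ the norm $|q^sg|_r=|g|_r$, and let $\|\Lambda\|_{s,r}$ be the operator norm of $\Lambda$ on this space. If we write $\Lambda=\sum b_i\binom{\theta-s}{i}$, then
\begin{equation}\label{opnorm}
\|\Lambda\|_{s,r}=\max_i|b_i|_r=\sup_{n=0,1,2,\ldots}|\Lambda(s+n)|_r.
\end{equation}
Indeed, the first quantity is at most the second by (\ref{binom}). The second is at most the third because the $b_i$ are iterated differences of the $\Lambda(s+n)$. The third is at most the first, as one sees by applying $\Lambda$ to $q^{s+n}$. In particular $\|\Lambda\|_{s,r}\to\|\Lambda\|_{s,1}$ as $r\to1$ if $\Lambda\in\cK_1[\theta]$.

\bigskip
Our main arithmetic input is Igusa's irreducibility theorem. Let $\cO$ be the $p$-adic completion of $\Z_p((x))$, and denote reduction modulo $p$ by a bar. The local ring of $X$ at the generic point of its special fibre embeds in $\cO$ as
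\[
\cA=\{g/h\ |\ g,h\in\cM_w(\Z_p),\ \bar h\neq0,\ w\ \mbox{even}\}.
\]
Its residue field $\fk$ is the function field of $X_{\F_p}$. The trivializations of the formal group of the universal elliptic curve form a $\Z_p^\times$-torsor over the ordinary locus, and Igusa's theorem says that its finite layers are irreducible modulo $p$. Evaluation on the Tate curve, with its canonical trivialization, gives the theorem the following form (\cite{K1}, Theorem 4.3; \cite{K3}, Chapter V; \cite{KaM}, Section 12.6).

\medskip
\noindent
{\it There is a closed subfield $\cI\subseteq\cO[1/p]$ which is the completion of an unramified Galois extension of $\widehat{\cA}[1/p]$ with group $\{\sigma_a\ |\ a\in\Z_p^\times\}\cong\Z_p^\times$. It contains every $\varphi\in\cM_w(\Z_p)$, and $\sigma_a\varphi=a^w\varphi$.}

\medskip
\noindent
In particular, the residue field $\fk_\infty\subseteq\F_p((x))$ of $\cI$ is Galois over $\fk$ with group $\Z_p^\times$.

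\medskip
The continuous derivation $\varepsilon^{-2}\theta$ preserves $\cA[1/p]$. Derivations extend uniquely to separable algebraic extensions, so it preserves $\cI$ and commutes with each $\sigma_a$. Consequently
\begin{equation}\label{comm}
\sigma_a(\theta g)=a^2\theta(\sigma_ag)\qquad(g\in\cI).
\end{equation}
Let $\cQ\subseteq\cK_1$ be the field generated over $\Qb$ by the series $\theta^i\varphi$, where $i\geq0$ and $\varphi$ is a modular form. For $K/\Q_p$ finite, $\sigma_a\otimes1$ is an automorphism of the subfield $\cI\otimes K$ of $\cO[1/p]\otimes K$. It is an isometry because the absolute value of the complete field $\cI$ has a unique extension. So $\sigma_a$ defines a $\Qb$-linear automorphism of $\cQ$ preserving $|\cdot|_1$. By (\ref{comm}) it extends to an automorphism of the ring $\cQ[\theta]$ sending $\theta$ to $a^2\theta$. This sends $D$ to $a^2D$, and we obtain
\begin{eqnarray}
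(\sigma_a\Lambda)(s)&=&\sigma_a\big(\Lambda(a^2s)\big)\qquad(\Lambda\in\cQ[\theta]),\label{sym1}\\
\sigma_a\Lambda&=&a^w\Lambda\qquad(\Lambda\in\cR_w(k)).\label{sym2}
\end{eqnarray}

\section{Divided congruences}

For $i\geq0$ and even $w\geq0$ we define $\Z_p$-modules $\cB^i_w\subseteq\Z_p[[x]]\cap\cI$. First,
\[
\cB^0_w=\cM_0(\Z_p)+\cM_2(\Z_p)+\cdots+\cM_w(\Z_p).
\]
Then $\cB^{i+1}_w$ is spanned by all products $g_1\cdots g_n$ with
\[
g_\nu\in\Z_p[[x]],\qquad pg_\nu\in\cB^i_{w_\nu},\qquad w_1+\cdots+w_n=w.
\]
Thus $i$ counts the rounds of division by $p$ that are allowed. We have $1\in\cB^i_w\subseteq\cB^{i+1}_w$ and $\cB^i_w\cB^i_{w'}\subseteq\cB^i_{w+w'}$. It follows that
\[
\cA_i=\{g/h\ |\ g\in\cB^i_w,\ h\in\cM_w(\Z_p),\ \bar h\neq0,\ w\ \mbox{even}\}
\]
is an $\cA$-algebra, and that
\begin{equation}\label{blow}
\cA_i\subseteq\cA_{i+1},\qquad\cA_i\cap p\cO\subseteq p\cA_{i+1}.
\end{equation}
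The reduction $\fk_i$ of $\cA_i$ is a $\fk$-subalgebra of the algebraic extension $\fk_\infty$, so it is a field.

\medskip
Katz \cite{K2} generated the Igusa tower by divided congruences satisfying Artin--Schreier equations, the first of which goes back to Serre \cite{S}. The next two Lemmas adapt that construction to our purpose.

\begin{lemma}\label{degree}
For $j\geq1$, the degree $[\fk_{j-1}:\fk]$ is at least the number $n_j$ of squares in $(\Z/p^j\Z)^\times$.
\end{lemma}
\pf By Galois theory it suffices to show that $a^2\equiv1\pmod{p^j}$ whenever $\sigma=\sigma_a$ is trivial on $\fk_{j-1}$. We prove by descending induction on $i=j-1,\ldots,0$ that
\begin{equation}\label{desc}
\sigma g\equiv g\pmod{p^{j-i}}\qquad(g\in\cA_i).
\end{equation}
The case $i=j-1$ is the hypothesis. Assume (\ref{desc}) for some $i\geq1$, and let $g\in\cA_{i-1}$. Lift the minimal polynomial of $\bar g$ over $\fk$ to $\Phi\in\cA[Y]$. By (\ref{blow}) we have $\Phi(g)\in p\cA_i$, whence $\Phi(\sigma g)\equiv\Phi(g)\pmod{p^{j-i+1}}$. Now $\sigma g\equiv g\pmod p$, and $\Phi'(g)$ is a unit because $\bar g$ is separable over $\fk$. So $\Phi(\sigma g)-\Phi(g)$ is a unit times $\sigma g-g$, and (\ref{desc}) holds for $i-1$.

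Finally, apply (\ref{desc}) to the unit $1/\varepsilon^2\in\cA_0$, which $\sigma$ multiplies by $a^{-2}$. \eop

Choose $A\in\cM_{p-1}(\Z_p)$ with $A\equiv1\pmod p$. We may take the Eisenstein series $E_{p-1}$ for $p\geq5$, the form $2E_2(2\tau)-E_2(\tau)=1+24q+\cdots$ for $p=3$, and $\sum_{u,v\in\Z}q^{u^2+uv+v^2}$ for $p=2$. The section of $\omega^{p-1}$ on $X_{\F_p}$ defined by $A$ is the Hasse invariant. Its divisor has degree $(p-1)\ell$ and is supported on the supersingular points. Set
\[
z=\frac{1-A}{p}\in\Z_p[[x]].
\]

\begin{lemma}\label{pole}
Let $\xi\in X_{\F_p}$ be a point at which the Hasse invariant vanishes to order $e>0$. If $v$ is any extension of $\mathrm{ord}_\xi$ from $\fk$ to $\fk_\infty$, then
\[
v(\bar z)=-\left(1+\frac1p\right)e.
\]
\end{lemma}
\pf Let $R\subseteq\cA$ be the local ring of $X$ at $\xi$, so that $R\cap p\cO=pR$. Choose a parameter $Y$ on the formal group of the universal elliptic curve over $R$, and let
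\[
\omega_0=\sum_{n\geq1}c_nY^{n-1}dY\qquad(c_n\in R,\ c_1=1)
\]
be the normalized invariant differential. The first two Hazewinkel parameters of the associated $p$-typical formal group \cite{H} are
\[
v_1=c_p,\qquad v_2=(c_{p^2}-c_p^{p+1})/p.
\]
They lie in $R$, and $v_2$ is a unit because the height at $\xi$ is exactly $2$.

Over $\cO$ our curve becomes the Tate curve, whose formal group is the multiplicative one. Its canonical differential is $t\omega_0$ for some $t\in\cO^\times$. It is the logarithmic differential of a series in $1+Y\cO[[Y]]$, which we write as $\prod_{n\geq1}(1-y_nY^n)^{-1}$ with $y_n\in\cO$. Comparing coefficients gives $y_1=t$ and
\[
tc_p=t^p+py_p,\qquad tc_{p^2}=t^{p^2}+py_p^p+p^2y_{p^2}.
\]
Put $z_0=-y_p/t\in\cO$. The first equation reads $t^{p-1}=c_p+pz_0$. Dividing the second by $t$, we find that modulo $p^2$
\[
c_{p^2}\equiv(c_p+pz_0)^{p+1}-pt^{p-1}z_0^p\equiv c_p^{p+1}+pc_p^pz_0-pc_pz_0^p.
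\]
This is also valid for $p=2$. Therefore
\begin{equation}\label{AS}
\bar c_p^{\,p}\bar z_0-\bar c_p\bar z_0^{\,p}=\bar v_2.
\end{equation}

The value of the form $A$ on $\omega_0$ is $t^{p-1}A\in R$, which is congruent to $c_p$ modulo $p$. Hence $v(\bar c_p)=e$, and $b=(t^{p-1}A-c_p)/p$ lies in $R$. Moreover $z_0=t^{p-1}z+b$, so that
\begin{equation}\label{z0z}
\bar z_0=\bar c_p\bar z+\bar b\in\fk_\infty.
\end{equation}
Since $v(\bar v_2)=0$, equation (\ref{AS}) forces $v(\bar z_0)<0$. Then the second term on its left has smaller valuation than the first, so $v(\bar z_0)=-e/p$. Now (\ref{z0z}) gives $v(\bar z)=-e/p-e$. \eop

\begin{propn}\label{count}
Let $p^i$ be the exact power of $p$ dividing $N_d$. There are an even integer $w\geq0$ and more than $d\ell(w+1)$ elements of $\cB^i_w$ whose images in $\F_p[x]/(x^{\mu+1})$ are linearly independent. Here $\mu\geq1$ can be chosen to depend only on $d$ and $L$.
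\end{propn}
\pf We first allow $\mu$ to depend on $p$, so that we need only linear independence in $\F_p[[x]]$. Put $j=i+1$. Then $d<\delta(p^j)$, and $j\geq3$ if $p=2$. Choose $\alpha,\beta\in\cB^i_\kappa$ as follows:
\[
\begin{array}{l|ccc}
&\kappa&\alpha&\beta\\ \hline
j=1&12&E_4^3&\eta^{24}\\
j\geq2,\ p\ \mbox{odd}&p-1&z&1\\
j\geq3,\ p=2&2&z-z^2=(1-A^2)/4&1
\end{array}
\]
Then $\psi=\bar\alpha/\bar\beta$ lies in $\fk_i$. By Lemma \ref{degree} there is a field $\fk'\subseteq\fk_i$ which contains $\fk(\psi)$ and has finite degree $n'\geq n_j$ over $\fk$. It is the function field of a curve over $\F_p$. Let $b$ be the degree of the divisor of poles of $\psi$ on this curve. We claim that
\begin{equation}\label{big}
b>d\kappa\ell.
\end{equation}

In the first case $\psi$ is the modular invariant, so $b=\kappa\ell n'$, while $n_1=\delta(p)>d$. In the other two cases we count only the poles above supersingular points. By Lemma \ref{pole} the poles of $\bar z$ there have total degree $(1+1/p)(p-1)\ell n'$ for odd $p$. For $p=2$ the same Lemma gives $v(\psi)=2v(\bar z)=-3e$, for a total of $3\ell n'$. In both cases
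\[
b\geq(1+1/p)\,n_j\,\kappa\ell.
\]
Now $n_j=\frac12(p-1)p^{j-1}$ for odd $p$, and $n_j=2^{j-3}$ for $p=2$. So $(1+1/p)n_j=\delta(p^j)>d$ unless $p^j=8$. In that case $(1+1/p)n_j=3/2$ and $d=1$. This proves (\ref{big}).

We have $[\fk':\F_p(\psi)]=b$. Take a basis of this extension, lift it to $\cA_i$, and clear a common denominator. This gives $h_1,\ldots,h_b\in\cB^i_{w_0}$, for some $w_0$, whose reductions are linearly independent over $\F_p(\psi)$. For each $n\geq0$ the $b(n+1)$ series
\[
h_\nu\alpha^s\beta^{n-s}\qquad(1\leq\nu\leq b,\ 0\leq s\leq n)
\]
lie in $\cB^i_w$, where $w=w_0+n\kappa$, and their reductions are linearly independent over $\F_p$. By (\ref{big}), $b(n+1)>d\ell(w+1)$ once $n$ is large.

It remains to find one $\mu$ that serves for all but finitely many $p$. The monomials in $E_4$ and $E_6$ of weight at most $w$ lie in $\cB^0_w$, and their number grows quadratically with $w$. Fix an even $w$ for which it exceeds $d\ell(w+1)$. These monomials are linearly independent elements of $\Z[[x]]$, because $E_4$ and $E_6$ are algebraically independent. So the matrix of their first $\mu+1$ coefficients has a nonzero maximal minor for some $\mu$. This $\mu$ serves for every $p$ not dividing that minor. \eop

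\section{Proof of Theorem 1}

We first show that divided congruences can be imitated by modular differential operators.

\begin{lemma}\label{imitate}
Let $|m|\geq p^i$, $l\in\Z$ and $g\in\cB^i_w$. There is $\Lambda\in\cR_w(l)$ such that
\[
\|\Lambda-g\|_{m,r}\leq p^i/|m|\qquad(0<r\leq1).
\]
\end{lemma}
\pf For fixed $i$, the assertion (for all $l$) is preserved by $\Z_p$-linear combinations. It is also preserved by products. Indeed,
\[
\Lambda_1\Lambda_2-g_1g_2=(\Lambda_1-g_1)\Lambda_2+g_1(\Lambda_2-g_2),
\]
and both $g_1$ and $\Lambda_2$ have norm at most $1$, because $g_1,g_2\in\Z_p[[x]]$ and $p^i/|m|\leq1$.

Let $i=0$. A form in $\cM_w(\Z_p)$ is itself an element of $\cR_w(l)$, so we need only treat $1\in\cB^0_2$. For $u\in\cK_r$ we have
\[
\left(\frac{D}{m}-1\right)(q^mu)=\frac{q^m}{m}\left(\theta u-l\,\frac{\theta\varepsilon}{\varepsilon}\,u\right),
\]
so $\Lambda=D/m$ will do by (\ref{binom}). To pass from $i$ to $i+1$ we need only treat those $g\in\Z_p[[x]]$ with $pg\in\cB^i_w$. Take the operator attached to $pg$ and divide it by $p$. \eop

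Now let $f$ be as in Theorem \ref{thm1}. The functions $f|_k\gamma$, $\gamma\in\Gamma(L)$, span a space of dimension at most $d$. Replace $F$ by a vector whose components form a basis of this space, with $f$ first. Lemma \ref{module} then applies, and we use $d$ only as an upper bound for the number of components.

\medskip
\noindent
{\bf Proof of (b)}: Let $p^i$ exactly divide $N_d$, so that $p^i/|m|=|N_dm|^{-1}<1$. Let $0<r<1$ satisfy $r\lambda_p(f)<1$, so that $f\in q^m\cK_r$. We will show that
\begin{equation}\label{goal}
r^\mu\leq|N_dm|^{-1},
\end{equation}
where $\mu$ is as in Proposition \ref{count}. As this holds for all such $r$, part (b) follows with $c=1/\mu$.

Choose a nonzero $H\in\cH_{k_0}$, with first component $h$. Write $\varphi H=\Lambda F$ as in Lemma \ref{module}(b). Then $h=\Lambda f/\varphi$ lies in $q^m\cK_r$. Moreover $h\neq0$, since otherwise $\Lambda$ would annihilate every $f|_k\gamma$, and hence $F$.

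Let $g_1,\ldots,g_n\in\cB^i_w$ be given by Proposition \ref{count}, and let $\Lambda_1,\ldots,\Lambda_n\in\cR_w(k_0)$ be attached to them by Lemma \ref{imitate}. The forms $\Lambda_\nu H$ lie in $\cH_{k_0+w}$, which has dimension less than $n$ by Lemma \ref{module}(a). So there is a relation
\[
\sum_\nu c_\nu\Lambda_\nu H=0,\qquad c_\nu\in\Qb,\quad\max_\nu|c_\nu|=1.
\]
Put $g=\sum c_\nu g_\nu$. Taking first components gives $gh=\sum c_\nu(g_\nu-\Lambda_\nu)h$, and therefore
\[
|g|_r|h|_r\leq|N_dm|^{-1}|h|_r.
\]
On the other hand, the $g_\nu$ remain linearly independent in $\overline{\F}_p[x]/(x^{\mu+1})$. So one of the first $\mu+1$ coefficients of $g$ is a unit, and $|g|_r\geq r^\mu$. This proves (\ref{goal}). \eop

If $m\in\Q_p$, then (a) is a consequence of (b). The next result handles all other exponents, and so completes the proof of (a).

\begin{propn}\label{rational}
If $\lambda_p(f)\leq1$, then $m\in\Q_p$.
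\end{propn}
\pf Suppose not. Choose $t_0,\ldots,t_d\in\Z_p^\times$ with distinct squares. The compact subsets $t_\nu^2m+\Z_p$ of $\Q_p(m)$ are then disjoint. Continuous functions on a compact subset of a $p$-adic field are uniform limits of polynomials \cite{Ka}. So there are polynomials $e_0,\ldots,e_d$ such that $e_\nu$ is within $1/p$ of $1$ on $t_\nu^2m+\Z_p$, and within $1/p$ of $0$ on the other $d$ sets.

Let $P$ be as in Lemma \ref{module}(c). The left $\cQ$-vector space $\cQ[\theta]/\cQ[\theta]P$ has dimension at most $d$, so some nontrivial combination
\[
\Lambda=\sum_\nu c_\nu e_\nu(\theta)\qquad(c_\nu\in\cQ)
\]
lies in $\cQ[\theta]P$. After scaling and renumbering, $c_0=1$ and $|c_\nu|_1\leq1$ for all $\nu$. Then $|\Lambda(s)-1|_1\leq1/p$ for $s\in t_0^2m+\Z_p$.

Put $\Lambda'=\sigma_{t_0}\Lambda$. By (\ref{sym2}) it lies in $\cQ[\theta]P$, so $\Lambda'f=0$. By (\ref{sym1}) and (\ref{opnorm}) we have $\|\Lambda'-1\|_{m,1}\leq1/p$, and hence $\|\Lambda'-1\|_{m,r}<1$ for some $r<1$. Thus $\Lambda'$ is injective on $q^m\cK_r$. But this space contains $f$, a contradiction. \eop

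\noindent
{\bf Proof of (c)}: Suppose that $p^j>1$ divides $N_d$, so that $\delta(p^j)\leq d$. The group $SL(2,\Z/p^j\Z)$ has an irreducible representation $\rho$ of dimension $\delta(p^j)$ which does not factor through $SL(2,\Z/p^{j-1}\Z)$ (\cite{NW}, Section 9; the tables are reproduced in \cite{E}). By Wohlfahrt's theorem \cite{W} the level of a normal congruence subgroup is the order of $T$ modulo that subgroup, so $\rho(T)$ has order $p^j$. We may take $\rho(T)$ diagonal.

In sufficiently large weight of the right parity there is a nonzero holomorphic vector-valued modular form for $\rho$ \cite{KM}. By irreducibility none of its components vanishes, and one of them has an exponent with denominator $p^j$. This component is a modular form on $\Gamma(p^j)$, and therefore a linear combination of series with integer coefficients. Theorem \ref{thm1} is now proved. \eop

\section{Proofs of Theorems 2 and 3}

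\noindent
{\bf Proof of Theorem \ref{thm2}}: Each $m_i$ lies in $\Q_p$ by Theorem \ref{thm1}(a). Let $P$ be the operator of order $d$ that Lemma \ref{module}(c) attaches to $F$, and let $\varphi$ be its leading coefficient. Let $W_i$ be the Wronskian of $f_1,\ldots,f_i$ with respect to $\theta$, with $W_0=1$. The classical factorization of an operator in terms of a basis of solutions is
\[
P=\varphi\,(\theta-\beta_d)\cdots(\theta-\beta_1),\qquad\beta_i=\frac{\theta(W_i/W_{i-1})}{W_i/W_{i-1}}.
\]
For every $r<1$ we have $W_i/W_{i-1}\in q^{m_i}\cK_r$, so $|\beta_i-m_i|_r\leq1$ by (\ref{binom}).

Suppose that $|s-m_i|>1$ for all $i$. Then $\theta-\beta_i$ multiplies the norm of each element of $q^s\cK_r$ by exactly $|s-m_i|$. Applying $P$ to $q^s$ and letting $r\to1$, we get
\[
|P(s)|_1=|\varphi|_1\prod_i|s-m_i|.
\]
Take $s=b+y$ with $b\in\Q_p$, $y\in\Qb$ and $1<|y|<p$. Then $|s-m_i|$ equals $|y|$ if $m_i\in b+\Z_p$, and equals $|b-m_i|$ otherwise. Thus
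\[
|P(b+y)|_1=C(b)\,|y|^{n(b)},
\]
where $C(b)>0$ is independent of $y$ and $n(b)$ is the number of $m_i$ in $b+\Z_p$. By (\ref{sym1}) and (\ref{sym2}) we have $|P(s)|_1=|P(a^2s)|_1$. Varying $|y|$ now shows that $n(b)=n(a^2b)$. \eop

\noindent
{\bf Proof of Theorem \ref{thm3}}: Here $L=1$. For $t\in\Q\setminus\Z$, the equation
\begin{equation}\label{mlde}
\theta^2y=\frac{t^2}{4}E_4\,y
\end{equation}
has the solutions $y_\pm=q^{\pm t/2}u_\pm$, where $u_\pm=\sum_nb_n(\pm t)q^n$, $b_0=1$ and
\[
n(n+t)\,b_n(t)=60t^2\sum_{i=1}^n\Big(\sum_{e\mid i}e^3\Big)b_{n-i}(t).
\]
Each $b_n$ is a rational function of $t$ whose finite poles are integers.

Suppose first that $t$ has denominator $M'\in\{2,3,4,5\}$, a power of $p$. The solutions of (\ref{mlde}) are preserved by $\Gamma$ in weight $-1$. They afford a representation $\rho'$ for which $\rho'(T)$ has projective order $M'$. The Wronskian is constant:
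\begin{equation}\label{wron}
t\,u_+u_-+u_-\theta u_+-u_+\theta u_-=t.
\end{equation}
So $y_+/y_-$ is locally injective on $\mathfrak{H}$, and no elliptic element of $\Gamma$ acts as a scalar. If $\rho'$ were reducible, the quotient of its two diagonal characters would therefore have order $6$, which would give $M'=6$. Hence $\rho'$ is irreducible. As $M'\leq5$, its kernel is a congruence subgroup by \cite{M}, Proposition 3.2 (compare \cite{SS}).

It follows that $|u_\pm|_1$ is finite. Since $|t|>1$, the first term on the left of (\ref{wron}) dominates the others, so $|u_+|_1|u_-|_1=1$. Both series have constant term $1$, and we conclude that $b_n(t)\in\Z_p$ for all $n$.

Now let $\rho$ and $p$ be as in the Theorem, and put $t=m_1-m_2$, which has denominator $M$. The $p$-part $M'$ of $M$ is $2,3,4$ or $5$. Rational numbers with denominator $M'$ are dense in $\pm t+\Z_p$, and each $b_n$ is continuous there. Hence $b_n(\pm t)\in\Z_p$ for all $n$.

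By \cite{M}, Section 2, the normalized form $F_0$ of least weight $k_0=6(m_1+m_2)-1$ satisfies a second order equation, which becomes (\ref{mlde}) on dividing by $\eta^{2k_0+2}$. Thus $F_0=\eta^{2k_0+2}(y_+,y_-)^t$ has $p$-integral coefficients. Every holomorphic $F$ with rational coefficients is a combination of $F_0$ and its modular derivative, the multipliers being modular forms on $\Gamma$ with rational coefficients (\cite{M}, Lemma 4.2). The Theorem follows. \eop

\section{Concluding remarks}

The representations left untreated in \cite{M} are those with $M\mid60$ and $M>5$. The proof of Theorem \ref{thm3} shows that for these, no prime dividing $M$ ever occurs in a denominator of $F_0$. For example, $t=1/10$ gives
\[
u_+=1+\frac{6}{11}q+\frac{15}{11}q^2+\frac{754}{341}q^3+\cdots.
\]
The unbounded denominators found in \cite{FM1} and \cite{FGM} thus necessarily come from other primes.

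\medskip
Theorem \ref{thm2} yields a group-theoretic test for noncongruence forms. Consider a finite quotient of $\Gamma$, and let $g$ be the $p$-part of the image of $T$. Suppose that $g$ is not conjugate to $g^{a^2}$ for some integer $a$ prime to $p$. Then some irreducible character separates these two elements. If $\rho$ affords this character and $\rho(T)$ is diagonal, every nonzero vector-valued modular form for $\rho$ has a component with $\lambda_p>1$.

\medskip
Suppose that $p$ is odd and that the exponents in Theorem \ref{thm2} lie in $p^{-1}\Z_p$. Their classes then form a union of orbits under the squares. The three possible orbits are realized by the trivial representation of $SL(2,\F_p)$ and its two Weil representations of dimension $(p-1)/2$. So modulo $\Z_p$ the exponents are those of a congruence representation of dimension $d$. For higher powers of $p$, Theorem \ref{thm1} determines exactly which denominators can occur, but we do not know whether the whole multiset must come from a congruence representation.

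\medskip
Finally, Mason's exact formula (\cite{M}, Proposition 4.1) gives $\lambda_p(f_1)=p^{1/(p-1)}|120m_1|$ for the first component of $F_0$ when $p\mid Q$. A power of $|N_dm|$ is therefore the right shape for the bound in Theorem \ref{thm1}(b). We have not determined the best value of $c$.

\end{document}
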